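\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\newtheorem{rmk}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem*{nothma}{Theorem A}
\newtheorem*{nothmb}{Theorem B}

\begin{document}

\title{Splitting vector bundles on tropical schemes from the generic point}
\author{Claude}
\date{Autonomous unpublished manuscript}
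\subjclass[2020]{14T10, 14C22, 16Y60}
\keywords{tropical geometry, vector bundle, semiring scheme, zero-sum free semiring, generic point}

\begin{abstract}
Jun, Mincheva, and Tolliver proved that a vector bundle on an irreducible, locally zero-sum free semiring scheme is a direct sum of line bundles in a unique way. In this note (1) we give a short proof of their theorem, in which a formula for the summands replaces non-abelian cohomology, and (2) we use the same idea to show that topological $\T$-vector bundles on a paracompact Hausdorff space are classified by finite covering spaces.
\end{abstract}

\maketitle

\section{Introduction}

Tropical geometry replaces the coefficients of algebraic geometry by semirings such as the tropical semifield $\T$. In \cite{GG16}, J.~Giansiracusa and N.~Giansiracusa showed that this can be done at the level of schemes. The semirings that occur are \emph{zero-sum free}: a sum vanishes only if all of its terms do. This leaves little room for changes of basis, and so vector bundles are very rigid.

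Such rigidity had already appeared in geometry over $\mathbb{F}_1$. In \cite{BHS11}, H.-C.~Graf von Bothmer, L.~Hinsch, and U.~Stuhler split vector bundles on monoid projective spaces into line bundles, and in \cite{Pir15}, I.~Pirashvili treated connected separated monoid schemes by cohomological methods. In \cite[Theorem A = Theorem 4.7]{JMT24a}, J.~Jun, K.~Mincheva, and J.~Tolliver proved the splitting theorem for semiring schemes. Our purpose is to give a simpler proof of it, in the following form.

\begin{nothma}[Theorem \ref{theorem: splitting}]
Let $X$ be an irreducible semiring scheme covered by spectra of zero-sum free semirings, and $\cF$ be a vector bundle of rank $n$ on $X$. Then
\[
\cF=\cL_1\oplus\cdots\oplus\cL_n
\]
for line bundles $\cL_i\subseteq\cF$. Up to their order, the $\cL_i$ are unique as subsheaves of $\cF$.
\end{nothma}

The statement in \cite{JMT24a} also asks that the semirings have only trivial idempotent pairs. The same authors note in \cite{JMT24b} that this is automatic, and we will not use it.

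The proof in \cite{JMT24a}, which is the only earlier one we know, follows Pirashvili's plan. It relates idempotent pairs to connectedness, describes the direct summands of a free module, and deduces uniqueness of bases and the isomorphism $\mathrm{GL}_n(R)\simeq (R^\times)^n\rtimes S_n$. This is then sheafified, and vector bundles are identified with classes in $H^1(X,\mathrm{GL}_n(\cO_X))$. Existence of the splitting comes from the vanishing of $H^1(X,\underline{S_n})$, and uniqueness from Grothendieck's description of the fibers in the non-abelian cohomology sequence \cite[Proposition 5.3.1]{Gro58}.

We work with stalks instead. Over a \emph{local} zero-sum free semiring, comparing coordinates in one equation shows that the coordinate axes of a free module do not depend on the basis. Number the axes at the generic point of $X$. This numbers the axes at every point, and $\cL_i$ is the sheaf of sections whose germs all lie on the $i$-th axis. The definition is global, so there is nothing to glue, and one local computation gives both existence and uniqueness. Idempotent pairs, transition matrices, and cohomology do not appear, and no result is quoted beyond the construction of $\Spec R$.

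The algebraic fact behind the argument is not new. Versions of the uniqueness of bases over zero-sum free semirings can be found in \cite{Tan07}, \cite{IKR18}, \cite[Proposition 2.2.2]{GG18}, and \cite[Proposition 3.15]{JMT24a}; see also the discussion of $\mathrm{GL}_n$ in \cite{BJ24}. We need only the local case, which we prove in a few lines. Passing to the generic point is also a familiar device for integral monoid schemes; compare \cite{CLS12} and \cite{ELY20}. In our setting a section need not be determined by its generic germ (Example \ref{example: nilpotent}), which is why we use the axes at all points.

Without a generic point, the axes still form a covering space. In \cite[Theorem 5.5]{JMT24a}, it is shown that on a locally connected paracompact Hausdorff space, topological $\T$-vector bundles map to covering spaces by a split surjection with trivial kernel. We sharpen this as follows.

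\begin{nothmb}[Theorem \ref{theorem: topological}]
Let $X$ be a paracompact Hausdorff space. Then isomorphism classes of topological $\T$-vector bundles of rank $n$ on $X$ are in canonical bijection with isomorphism classes of $n$-fold covering spaces of $X$. The trivial bundle corresponds to the trivial covering.
\end{nothmb}

In \S\ref{section: preliminaries}, we fix terminology and check two standard facts. In \S\ref{section: free modules}, we introduce the axes of a free module. In \S\ref{section: vector bundles}, we prove Theorem A. Finally, in \S\ref{section: topological}, which is not needed for Theorem A, we prove Theorem B.

\section{Preliminaries}\label{section: preliminaries}

In this section, we recall the notions that we use. All semirings are commutative, with $0$ and $1$. A \emph{basis} of a module is a family in terms of which every element has a unique expression as a linear combination.

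\begin{mydef}
A semiring $R$ is called
\begin{enumerate}
\item \emph{zero-sum free} if $a+b=0$ holds only for $a=b=0$;
\item \emph{local} if its non-units form an ideal.
\end{enumerate}
\end{mydef}

Thus in a local semiring we have $1\neq 0$, and every finite sum equal to $1$ has a term which is a unit.

As for rings, $\Spec R$ is the set of prime ideals of $R$. The sets $D(a)=\{\mathfrak p\mid a\notin\mathfrak p\}$ form a basis of its topology, and its structure sheaf has stalk $R_\mathfrak{p}$ at $\mathfrak p$. A \emph{semiring scheme} is a space $X$ with a sheaf of semirings $\cO_X$ which is locally of this form. It is \emph{irreducible} if it is nonempty and any two nonempty open subsets meet.

\begin{mydef}
Let $X$ be a space with a sheaf of semirings $\cO_X$, and $\cF$ be an $\cO_X$-module.
\begin{enumerate}
\item Sections $e_1,\dots,e_n\in\cF(U)$ form a \emph{basis over} the open set $U$ if the map $\cO_U^n\to\cF|_U$ that they define is an isomorphism.
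\item $\cF$ is a \emph{vector bundle of rank $n$} if it has a basis of $n$ sections over a neighborhood of each point. For $n=1$ it is a \emph{line bundle}.
\end{enumerate}
\end{mydef}

We write $s_x$ for the germ of a section $s$ at $x$. The germs at $x\in U$ of a basis over $U$ form a basis of the stalk $\cF_x$. Finite direct sums of $\cO_X$-modules are the same as the coproducts of \cite{JMT24a}.

\begin{lem}\label{lemma: standard}
Let $X$ be a semiring scheme covered by spectra of zero-sum free semirings.
\begin{enumerate}
\item Every stalk $\cO_{X,x}$ is local and zero-sum free.
\item If $X$ is irreducible, then it has a generic point, that is, a point $\eta$ lying in every nonempty open subset.
\end{enumerate}
\end{lem}

\begin{proof}
(1): The stalk is $R_\mathfrak p$ with $R$ zero-sum free, and its non-units form the ideal $\mathfrak pR_\mathfrak p$. If $\frac as+\frac bt=0$, then $uta+usb=0$ for some $u\notin\mathfrak p$. Hence $uta=usb=0$, and so $\frac as=\frac bt=0$.

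(2): Take a nonempty affine open subset $\Spec R$, and let $\eta$ be the intersection of all prime ideals of $R$. Then $a\notin\eta$ if and only if $D(a)\neq\emptyset$. Since $D(ab)=D(a)\cap D(b)$, irreducibility shows that $\eta$ is prime. Every nonempty open subset of $X$ meets $\Spec R$, so it contains a nonempty $D(a)$, and hence $\eta$.
\end{proof}

\section{Free modules over local semirings}\label{section: free modules}

In this section, we prove the one piece of linear algebra that we need.

\begin{pro}\label{proposition: axes}
Let $R$ be a local zero-sum free semiring, and let $e_1,\dots,e_n$ and $f_1,\dots,f_m$ be bases of an $R$-module $M$. Then each $e_i$ is a unit multiple of some $f_k$. Consequently,
\[
\{Re_1,\dots,Re_n\}=\{Rf_1,\dots,Rf_m\}.
\]
\end{pro}

\begin{proof}
Fix $i$, and write $e_i=\sum_k c_kf_k$ and $f_k=\sum_j a_{kj}e_j$. Comparing coordinates gives
\[
\sum_k c_ka_{ki}=1,\qquad \sum_k c_ka_{kj}=0\quad (j\neq i).
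\]
Since $R$ is local, there is a $k$ for which $c_ka_{ki}$ is a unit. Then $c_k$ and $a_{ki}$ are units. Since $R$ is zero-sum free, for $j\neq i$ we have $c_ka_{kj}=0$, and hence $a_{kj}=0$. Thus $f_k=a_{ki}e_i$. This proves the first assertion, and the second follows by symmetry.
\end{proof}

\begin{mydef}
With the same notation, we call the submodules $Re_1,\dots,Re_n$ the \emph{axes} of $M$.
\end{mydef}

By Proposition \ref{proposition: axes}, the set of axes depends only on $M$. It has exactly $n$ elements, because $1\neq0$ implies that $e_j\notin Re_i$ for $j\neq i$.

\section{Vector bundles on irreducible semiring schemes}\label{section: vector bundles}

We can now write down the summands of a vector bundle.

\begin{mythm}\label{theorem: splitting}
Let $X$ be an irreducible semiring scheme covered by spectra of zero-sum free semirings, and $\cF$ be a vector bundle of rank $n$ on $X$.
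\begin{enumerate}
\item There are line bundles $\cL_1,\dots,\cL_n\subseteq\cF$ such that $\cF=\cL_1\oplus\cdots\oplus\cL_n$.
\item If also $\cF=\cM_1\oplus\cdots\oplus\cM_m$ for line bundles $\cM_j\subseteq\cF$, then $m=n$ and, after renumbering, $\cM_i=\cL_i$ for all $i$.
\end{enumerate}
\end{mythm}

\begin{proof}
By Lemma \ref{lemma: standard} and Proposition \ref{proposition: axes}, each stalk $\cF_x$ has $n$ axes, and $X$ has a generic point $\eta$. Every neighborhood of $x$ contains $\eta$, so we have a map
\[
\rho_x:\cF_x\to\cF_\eta,\qquad s_x\mapsto s_\eta .
\]
Let $\ell_1,\dots,\ell_n$ be the axes of $\cF_\eta$. Call a basis $e_1,\dots,e_n$ over a nonempty open set $U$ \emph{adapted} if $e_{i,\eta}$ spans $\ell_i$ for each $i$. Any basis over $U$ becomes adapted after renumbering.

(1): Given an adapted basis over $U$ and a point $x\in U$, the axes of $\cF_x$ are the submodules $\cO_{X,x}e_{j,x}$, and $\rho_x$ sends the $j$-th of these into $\ell_i$ if and only if $j=i$. So for every $x\in X$ there is exactly one axis $\ell_i(x)$ of $\cF_x$ which $\rho_x$ sends into $\ell_i$. Define a subsheaf $\cL_i$ of $\cF$ by
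\[
\cL_i(V)=\{s\in\cF(V)\mid s_x\in\ell_i(x)\textrm{ for all }x\in V\}.
\]
For an adapted basis over $U$, we have just seen that $\ell_i(x)=\cO_{X,x}e_{i,x}$ for all $x\in U$. Hence a section $\sum_j a_je_j$ over an open subset of $U$ lies in $\cL_i$ if and only if, for each $j\neq i$, all germs of $a_j$ vanish, that is, $a_j=0$. In other words,
\begin{equation}\label{eq: local form}
\cL_i|_U=\cO_U\,e_i\qquad\textrm{for every adapted basis $e_1,\dots,e_n$ over $U$.}
\end{equation}
Such open sets $U$ cover $X$. Therefore each $\cL_i$ is a line bundle, and the sum map $\bigoplus_i\cL_i\to\cF$ is an isomorphism.

(2): Each point has a neighborhood $U$ on which all the $\cM_j$ are trivial, and their generators form a basis of $\cF$ over $U$. Taking germs at $\eta$, we see that the $\cM_{j,\eta}$ are the axes of $\cF_\eta$, each occurring once. So $m=n$, and we may renumber so that $\cM_{i,\eta}=\ell_i$. Now on every such $U$ the generators form an adapted basis, and \eqref{eq: local form} gives $\cM_i|_U=\cL_i|_U$. Hence $\cM_i=\cL_i$.
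\end{proof}

Write $Vect_n(X)$ for the isomorphism classes of rank $n$ vector bundles on $X$, and $\Pic(X)$ for $Vect_1(X)$.

\begin{cor}\label{corollary: classes}
Let $X$ be as in Theorem \ref{theorem: splitting}. Then the direct sum induces a bijection
\[
\Pic(X)^n/S_n\longrightarrow Vect_n(X).
\]
\end{cor}

\begin{proof}
Part (1) of the theorem gives surjectivity. For injectivity, given an isomorphism between two direct sums of line bundles, apply part (2) to the images of the summands.
\end{proof}

This is the form of the theorem used in \cite[Theorem 4.11]{JMT24a} to compare vector bundles on a monoid scheme with those on its scalar extension.

The next example shows that one cannot define $\cL_i$ by the condition $s_\eta\in\ell_i$ alone.

\begin{myeg}\label{example: nilpotent}
Let $\mathbb{B}=\{0,1\}$ with $1+1=1$, and $R=\mathbb{B}[t,\varepsilon]/\langle t\varepsilon=0,\ \varepsilon^2=0\rangle$. The elements of $R$ are the expressions $f+c\varepsilon$ with $f\in\mathbb{B}[t]$ and $c\in\mathbb{B}$. The ideal $\eta=\{0,\varepsilon\}$ is prime and lies in every prime ideal, so $X=\Spec R$ satisfies the hypotheses of Theorem \ref{theorem: splitting}. Since $t\notin\eta$, we have $\varepsilon_\eta=0$. Thus the nonzero section $(0,\varepsilon)$ of $\cO_X^2$ has its generic germ on both axes.
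\end{myeg}

\section{Topological $\T$-vector bundles and covering spaces}\label{section: topological}

In this section, we apply Proposition \ref{proposition: axes} to continuous functions. Let $\T=\mathbb{R}\cup\{-\infty\}$ with the order topology. Its addition is $\max$, and its multiplication $\odot$ is ordinary addition, so that $0_\T=-\infty$ and $1_\T=0$. For a topological space $X$, let $\cO_X$ be the sheaf of continuous $\T$-valued functions. A germ at $x$ is a unit exactly when its value at $x$ is real, so the stalks are local. They are clearly zero-sum free.

A topological $\T$-vector bundle is glued from products $U\times\T^n$ along fiberwise linear homeomorphisms, that is, along invertible matrices over $\cO_X$. These are also the gluing data of a vector bundle on $(X,\cO_X)$. As in \cite[\S 5]{JMT24a}, we therefore identify a topological $\T$-vector bundle with its sheaf of sections.

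For such a bundle $\cF$ of rank $n$, let
\[
Y(\cF)=\{(x,\ell)\mid x\in X,\ \ell\textrm{ is an axis of }\cF_x\}.
\]
A basis over $U$ identifies the part of $Y(\cF)$ above $U$ with $U\times\{1,\dots,n\}$. If members of two bases span the same axis at $x$, then their germs differ by a unit by Proposition \ref{proposition: axes}, and this remains true near $x$. So these identifications differ by locally constant permutations, and they make $Y(\cF)$ an $n$-fold covering space of $X$.

\begin{mythm}\label{theorem: topological}
Let $X$ be a paracompact Hausdorff space. Then $\cF\mapsto Y(\cF)$ is a bijection from isomorphism classes of topological $\T$-vector bundles of rank $n$ to isomorphism classes of $n$-fold covering spaces. Its inverse sends $\pi:Y\to X$ to $\pi_*\cO_Y$. In particular, $\cF$ is trivial if and only if $Y(\cF)$ is.
\end{mythm}

\begin{proof}
Let $\pi:Y\to X$ be an $n$-fold covering. Over an evenly covered open set, $\pi_*\cO_Y$ has the basis $\chi_1,\dots,\chi_n$, where $\chi_i$ equals $1_\T$ on the $i$-th sheet and $0_\T$ on the others. So the axes at $x$ correspond to the points above $x$, and $Y(\pi_*\cO_Y)\simeq Y$.

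It remains to show that $\cF\simeq\pi_*\cO_Y$ when $Y=Y(\cF)$. We do this by choosing a generator of every axis by averaging. Take an open cover $\{U_\alpha\}$ with a basis of $\cF$ over each $U_\alpha$, and a partition of unity $\{\lambda_\alpha\}$ whose supports are locally finite and satisfy $\supp\lambda_\alpha\subseteq U_\alpha$. Let $y=(x,\ell)\in Y$, and let $v$ be a member of a basis of $\cF_x$ which spans $\ell$. For each $\alpha$ with $x\in\supp\lambda_\alpha$, one member of the $\alpha$-th basis spans $\ell$ at $x$. Its germ is $t_\alpha\odot v$ for a unique germ $t_\alpha$ of a continuous real function. Put
\[
g(y)=\Big(\sum_\alpha\lambda_\alpha t_\alpha\Big)\odot v,
\]
where the expression in parentheses is a finite sum computed in ordinary real arithmetic. Replacing $v$ by a unit multiple $c\odot v$ replaces each $t_\alpha$ by $t_\alpha-c$. Since $\sum_\alpha\lambda_\alpha=1$, the germ $g(y)$ does not depend on $v$.

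Represent $v$ and the $t_\alpha$ on a small neighborhood of $x$ which meets only those supports that contain $x$. The same formula then computes $g$ along the sheet through $y$. Doing this for all $n$ points above $x$, we find a basis $e_1,\dots,e_n$ over a neighborhood $U$ of $x$ such that the germs of $e_i$ are the values of $g$ on the $i$-th sheet. The rule $\chi_i\mapsto e_i$ defines an isomorphism $(\pi_*\cO_Y)|_U\to\cF|_U$. Its effect on stalks is determined by $g$, so these isomorphisms agree on overlaps and give $\pi_*\cO_Y\simeq\cF$.
\end{proof}

\begin{rmk}
Partitions of unity are used in \cite[Theorem 5.5]{JMT24a} to treat bundles whose covering is trivial. Tropical vector bundles are described by line bundles on covers in \cite{GUZ22} for metric graphs and in \cite{GKUW23} for integral affine manifolds. The averaging above shows that, when all continuous transition functions are allowed, the line bundle on the cover is trivial.
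\end{rmk}

\begin{thebibliography}{GKUW23}

\bibitem[BHS11]{BHS11}
H.-C.~Graf von Bothmer, L.~Hinsch, and U.~Stuhler.
Vector bundles over projective spaces. The case $\mathbb{F}_1$.
\emph{Arch. Math.}, 96:227--234, 2011.

\bibitem[BJ24]{BJ24}
J.~Borger and J.~Jun.
Facets of module theory over semirings.
arXiv:2405.18645, 2024.

\bibitem[CLS12]{CLS12}
C.~Chu, O.~Lorscheid, and R.~Santhanam.
Sheaves and $K$-theory for $\mathbb{F}_1$-schemes.
\emph{Adv. Math.}, 229:2239--2286, 2012.

\bibitem[ELY20]{ELY20}
J.~N.~Eberhardt, O.~Lorscheid, and M.~B.~Young.
Algebraic $K$-theory and Grothendieck--Witt theory of monoid schemes.
arXiv:2009.12636, 2020.

\bibitem[GG16]{GG16}
J.~Giansiracusa and N.~Giansiracusa.
Equations of tropical varieties.
\emph{Duke Math. J.}, 165:3379--3433, 2016.

\bibitem[GG18]{GG18}
J.~Giansiracusa and N.~Giansiracusa.
A Grassmann algebra for matroids.
\emph{Manuscripta Math.}, 156:187--213, 2018.

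\bibitem[GKUW23]{GKUW23}
A.~Gross, I.~Kaur, M.~Ulirsch, and A.~Werner.
Semi-homogeneous vector bundles on abelian varieties: moduli spaces and their tropicalization.
arXiv:2312.12980, 2023.

\bibitem[Gro58]{Gro58}
A.~Grothendieck.
\emph{A general theory of fibre spaces with structure sheaf}.
University of Kansas, second edition, 1958.

\bibitem[GUZ22]{GUZ22}
A.~Gross, M.~Ulirsch, and D.~Zakharov.
Principal bundles on metric graphs: the $\mathrm{GL}_n$ case.
\emph{Adv. Math.}, 411:108775, 2022.

\bibitem[IKR18]{IKR18}
Z.~Izhakian, M.~Knebusch, and L.~Rowen.
Decompositions of modules lacking zero sums.
\emph{Israel J. Math.}, 225:503--524, 2018.

\bibitem[JMT24a]{JMT24a}
J.~Jun, K.~Mincheva, and J.~Tolliver.
Vector bundles on tropical schemes.
\emph{J. Algebra}, 637:1--46, 2024. arXiv:2009.03030.

\bibitem[JMT24b]{JMT24b}
J.~Jun, K.~Mincheva, and J.~Tolliver.
Equivariant vector bundles on toric schemes over semirings.
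arXiv:2406.06933, 2024.

\bibitem[Pir15]{Pir15}
I.~Pirashvili.
On cohomology and vector bundles over monoid schemes.
\emph{J. Algebra}, 435:33--51, 2015.

\bibitem[Tan07]{Tan07}
Y.~Tan.
On invertible matrices over antirings.
\emph{Linear Algebra Appl.}, 423:428--444, 2007.

\end{thebibliography}

\end{document}
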